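# Approximate Conjugacy and Crossed Products without Minimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider homeomorphisms of the Cantor set with no nontrivial invariant clopen subset. Periodic points and arbitrarily many minimal subsets are allowed. It is shown that two such systems have isomorphic crossed products if and only if they are approximately $K$-conjugate up to a flip, and that this happens if and only if the crossed products have the same Murray–von Neumann semigroup with order unit. This semigroup is identified with the clopen type semigroup of the system. In particular, the crossed products of all transitive subshifts are classified. For minimal systems the result reduces to a theorem of Lin and Matui. Examples show that ordered $K$-theory cannot replace the semigroup, and that the hypothesis on clopen subsets cannot be omitted.

## 1. Introduction

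Let $\alpha$ be a homeomorphism of the Cantor set $X$ and let $A_\alpha=C(X)\rtimes_\alpha\mathbb Z$. One would like to know how much of the dynamics is remembered by $A_\alpha$. For minimal homeomorphisms there are two answers. Giordano, Putnam and Skau [GPS1] proved that isomorphism of the crossed products amounts to strong orbit equivalence. Lin and Matui [LM1, Theorem 5.4] proved that it amounts to approximate $K$-conjugacy: each homeomorphism is a limit of conjugates of the other, and the conjugating maps induce a fixed isomorphism in $K$-theory.

Approximate $K$-conjugacy has since been studied for minimal extensions of Cantor systems, by Lin and Matui [LM2], Sun [Su], Wei [W], and most recently Lin, Liu and Wei [LLW]. Less is known without minimality. Shimomura [Sh] studied the approximation of chain mixing maps by conjugates of aperiodic homeomorphisms, with no control of $K$-theory. Building on [HPS], Herstedt [H] classified the crossed products of fiberwise essentially minimal systems without periodic points. There each orbit closure contains a single minimal set, and the algebras are A$\mathbb T$-algebras of real rank zero, so that Elliott's classification applies. Bezuglyi, Niu and Sun [BNS] described the structure and $K$-theory of crossed products of systems with finitely many minimal subsets.

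In this paper we replace minimality in the theorem of Lin and Matui by *indecomposability*, the absence of nontrivial invariant clopen sets. This covers every system with a dense orbit, such as an irreducible shift of finite type, and also systems with attractors. The algebras may have finite dimensional representations or infinite projections, and $K_0$ has to be replaced by the Murray–von Neumann semigroup $V$. We show (Theorem 5.1) that for indecomposable $\alpha$ and $\beta$,
$$A_\alpha\cong A_\beta\iff (V(A_\alpha),[1])\cong (V(A_\beta),[1])\iff \alpha\text{ is approximately $K$-conjugate to }\beta\text{ or }\beta^{-1}.$$
Every unit preserving isomorphism of the semigroups lifts to an isomorphism of the algebras which is, up to inner automorphisms, asymptotically given by homeomorphisms. We make no claim about orbit equivalence in this generality.

The proof in [LM1] uses Kakutani–Rokhlin partitions and the classification of simple A$\mathbb T$-algebras. Neither is available here. We obtain the conjugating maps by constructing Eulerian walks continuously along orbits. We then build the isomorphism of the crossed products directly from these maps, without using any classification theorem.

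Section 2 contains facts about full groups and the computation of $V(A_\alpha)$. Approximate conjugacies are constructed in Section 3. In Section 4 we show that they are unique up to approximate unitary equivalence. Section 5 contains the main theorem and two examples.

## 2. Preliminaries

A *system* $(X,\alpha)$ is a homeomorphism of a nonempty compact metrizable totally disconnected space. Partitions are finite and clopen. In $\operatorname{Homeo}(X)$, $\gamma_n\to\gamma$ means that for each clopen $U$ we have $\gamma_nU=\gamma U$ for large $n$. This is the uniform topology.

We write $u=u_\alpha$ for the unitary with $ufu^*=f\circ\alpha^{-1}$. The representations $\pi_x$ on $\ell^2(\mathbb Z)$ given by $\pi_x(f)\delta_n=f(\alpha^nx)\delta_n$ and $\pi_x(u)\delta_n=\delta_{n+1}$ form a faithful family.

The *line* of $x$ is a copy of $\mathbb Z$ in which $n$ stands for $\alpha^nx$. It is infinite even when $x$ is periodic. A construction carried out on all lines is *local* if what it does at position $n$, measured relative to $n$, is a locally constant function of $\alpha^nx$.

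For $U$ clopen put $O(U)=\bigcup_n\alpha^nU$, and for $f\in C(X,\mathbb Z)$ put $O(f)=O(\operatorname{supp}f)$. We call $U$ *full* if $O(U)=X$. Equivalently, $U$ meets every minimal set. Every line visits a full set with uniformly bounded gaps.

**Definition 2.1.** Let $[[\alpha]]$ be the group of local permutations of the lines. Thus $\gamma\in[[\alpha]]$ is given by a continuous $c_\gamma:X\to\mathbb Z$ such that $n\mapsto n+c_\gamma(\alpha^nx)$ is bijective for every $x$. It induces a homeomorphism $x\mapsto\alpha^{c_\gamma(x)}x$, also written $\gamma$, and a unitary $u_\gamma=\sum_ju^j1_{\{c_\gamma=j\}}$. We say that $\gamma$ is *supported* in $U$ if $c_\gamma=0$ off $U$.

In the absence of periodic points this is the usual topological full group. A permutation $k$ of $\mathbb Z$ with bounded displacement has an index
$$\operatorname{ind}k=\#\{n<m:k(n)\ge m\}-\#\{n\ge m:k(n)<m\},$$
which is independent of $m$ and additive in $k$. For $\gamma\in[[\alpha]]$, the index on the line of $x$ is a continuous invariant function of $x$. If $\alpha$ is indecomposable, we therefore get a homomorphism $\operatorname{ind}:[[\alpha]]\to\mathbb Z$ (compare [GPS2]). An element supported in a set which is not full has index $0$. The first return map to a full set, extended by the identity, has index $1$.

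The following is a variant of Krieger's marker lemma [Kr2].

**Lemma 2.2.** *Let $\Sigma$ be finite and $R\ge1$. There is a local rule which, for each $y\in\Sigma^{\mathbb Z}$, divides $\mathbb Z$ into intervals $[a,b)$ of length at most $2R$ with the following property. If $b-a<R$, then $y[a-R,a+R]=y[b-R,b+R]$, and $b-a$ is the least period of this word.*

*Proof.* List the words of length $2R+1$ as $w_1,w_2,\dots$. At stage $i$, mark every $n$ with $y[n-R,n+R]=w_i$ which has distance at least $R$ from all markers of earlier stages. In the end every integer has distance less than $R$ from a marker.

Consecutive markers $a<b$ with $q=b-a<R$ come from the same stage $i$, so $y[a-R,b+R]$ has period $q$. By the Fine–Wilf theorem the least period $q_0$ of $w_i$ divides $q$. Hence $w_i$ also occurs centered at $a+q_0\in[a,b]$. No earlier marker has distance less than $R$ from this point, since none has distance less than $R$ from $a$ or $b$. So $a+q_0$ is marked, and $q_0=q$. ∎

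We call these intervals *gaps*. A gap is *short* if its length is less than $R$, and *long* otherwise. A *run* is a maximal sequence, possibly infinite, of consecutive short gaps. The gaps of a run have a common length, which is a period of $y$ on the $R$-neighborhood of the run.

For minimal systems the next lemma goes back to Matui [M, Lemma 4.1].

**Lemma 2.3.** *Let $\alpha$ be indecomposable, and let $k\in[[\alpha]]$ have index $0$ and be supported in a clopen set $U$. Then $k$ is a product of two elements of finite order supported in $U$. Consequently $1_Uu_k$ is joined to $1_U$ by a path of unitaries of length at most $2\pi$ in $1_UA_\alpha1_U$.*

*Proof.* Choose $r\ge1$ with $|c_k|\le r$. Apply Lemma 2.2, with $R=2r$, to the values of $(c_k,1_U)$ along each line. We define a local permutation $\rho$, supported in $U$ and preserving each gap. It then has finite order, and it suffices to make the orbits of $k\rho$ uniformly bounded.

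On a long gap $[a,b)$ put $m=a+r$. Let $\rho$ exchange the sets $\{n<m:k(n)\ge m\}$ and $\{n\ge m:k(n)<m\}$. They have equal cardinality and lie in the gap and in $U$. Then $k\rho$ preserves $(-\infty,m)$, so none of its orbits crosses the gap.

On a short gap of length $q$, extend $c_k$ and $1_U$ from the gap to $q$-periodic functions on $\mathbb Z$. They define a map $k'$ and a set $U'$. As $k'=k$ on the $R$-neighborhood of the gap, each point of the gap has exactly one $k'$-preimage. So $k'$ is a permutation, of index $0$, supported in $U'$. Choose $\rho$ on the gap, depending only on the word there, so that its periodic extension $\rho'$ makes $k'\rho'$ a single cycle on $U'/q\mathbb Z$. (If $U'$ is empty there is nothing to choose.) If this cycle has length $s$, then $(k'\rho')^s$ translates $U'$ by a constant multiple of $q$. The multiple is zero because the index is zero. Steps have length at most $3R$, so the orbits of $k'\rho'$ have diameter less than $3R^2$.

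All gaps of a run give the same $k'\rho'$, and $k\rho=k'\rho'$ on the run. Hence no orbit of $k\rho$ crosses an interval of length $9R^2$ inside a run, since it would have to meet the middle third. Every interval of length $13R^2$ contains such an interval or a long gap. Thus $k\rho$ has finite order.

Finally, a unitary of finite order is joined to the unit by a path of length at most $\pi$. ∎

**Definition 2.4** (see [RS]). For $f,f'\in C(X,\mathbb Z_+)$ write $f\sim f'$, or $f\sim_\alpha f'$, if $f=\sum_jf_j$ and $f'=\sum_jf_j\circ\alpha^{-j}$ for finitely many $f_j\in C(X,\mathbb Z_+)$. The *type semigroup* is $S(\alpha)=C(X,\mathbb Z_+)/\!\sim$. We write $U\sim U'$ for $1_U\sim1_{U'}$.

Think of $f$ as placing $f(\alpha^nx)$ particles at position $n$. Then $f\sim f'$ says that there is a local bijection between the two sets of particles.

**Lemma 2.5.** *We have $f\sim f'$ if and only if $f'-f=g\circ\alpha-g$ for some $g\in C(X,\mathbb Z)$ vanishing off $O(f)$. In this case the local bijection can be chosen to preserve the order on each line.*

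*Proof.* Necessity follows by telescoping $f_j\circ\alpha^{-j}-f_j$.

Conversely, by compactness there is $r$ such that every point of $\operatorname{supp}g$ is within $r$ steps of $\operatorname{supp}f$. On a line, choose $N:\mathbb Z\to\mathbb Z$ with $N(n+1)-N(n)=f(n)$, and put $N'=N+g$. Then $N'(n+1)-N'(n)=f'(n)$. With $M=(2r+1)\|g\|$ we claim that
$$N(n-M)\le N'(n)\le N(n+M).$$
If $g(i)=0$ for some $i\in[n,n+M]$, then $N'(n)\le N'(i)=N(i)\le N(n+M)$. Otherwise $f$ is positive at $\|g\|$ or more points of $[n,n+M)$, which gives the same bound. The lower bound is symmetric.

Number the particles at $n$ by the integers in $[N(n),N(n+1))$ for $f$, and in $[N'(n),N'(n+1))$ for $f'$. By the claim, the same numbers occur in both cases, and equal numbers occur within distance $M$. Matching equal numbers is local and preserves order. ∎

For $f\in C(X,\mathbb Z_+)$ let $p_f$ be the diagonal projection with entries $1_{\{f\ge j\}}$, $j\ge1$. Boyle and Handelman [BH] computed the preordered group $K_0(A_\alpha)$. We need the following refinement. Its proof adapts the construction of Wannier functions in one dimension from the compressed position operator [Ki], [NN].

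**Theorem 2.6.** *For every system, $[f]\mapsto[p_f]$ is an isomorphism from $S(\alpha)$ onto $V(A_\alpha)$.*

*Proof.* The map is clearly well defined and additive. If $p_f$ and $p_{f'}$ are equivalent, then they are equivalent over the ideal $I=C_0(O(f))\rtimes\mathbb Z$. By the Pimsner–Voiculescu sequence, $K_0(I)$ is the quotient of $C_c(O(f),\mathbb Z)$ by its coboundaries. So $f\sim f'$ by Lemma 2.5.

For surjectivity, let $p\in M_d(A_\alpha)$ be a projection. The series $\sum u^ma_m$ with rapidly decreasing coefficients form a dense $*$-subalgebra closed under holomorphic functional calculus. We may assume that $p$ lies in it. Put $\delta(\sum u^ma_m)=\sum mu^ma_m$, and let $\Lambda$ be multiplication by $n$ on $\ell^2(\mathbb Z,\mathbb C^d)$. For $a$ in this subalgebra, $\pi_x(a)$ preserves the domain of $\Lambda$, and $[\Lambda,\pi_x(a)]=\pi_x(\delta a)$. The element $b=p\,\delta(p)-\delta(p)\,p$ is self-adjoint and satisfies $[b,p]=-\delta(p)$. Hence the self-adjoint operator
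$$D_x=\Lambda+\pi_x(b)$$
commutes with $\pi_x(p)$. For $s>\|b\|$,
$$(D_x+is)^{-1}=(\Lambda+is)^{-1}\bigl(1+\pi_x(b)(\Lambda+is)^{-1}\bigr)^{-1}.$$
This is compact. It is norm continuous in $x$, because $\pi_x(b)$ is strongly continuous and $(\Lambda+is)^{-1}$ is compact. So there is a locally constant $t:X\to(0,1)$ with $t(x)\notin\operatorname{sp}D_x$.

Let $S=\pi_x(u)$ be the shift. Then $S^nD_{\alpha^nx}S^{-n}=D_x-n$, so $n+t(\alpha^nx)\notin\operatorname{sp}D_x$. Therefore
$$q_x=\pi_x(p)\,\chi_{(t(x),\,1+t(\alpha x))}(D_x)$$
is a norm continuous family of finite rank projections, and $\pi_x(p)$ is the orthogonal sum of the $S^nq_{\alpha^nx}S^{-n}$.

Let $f(x)=\operatorname{rank}q_x$. Since $X$ is totally disconnected, the ranges of the $q_x$ have continuous orthonormal bases $\xi_1(x),\dots,\xi_{f(x)}(x)$. Put $\xi_j(x)=0$ for $j>f(x)$. Each $\xi=\xi_j(x)$ lies in the spectral subspace of $D_x$ for $[0,2]$, on which $\Lambda=D_x-\pi_x(b)$ is bounded by $2+\|b\|$. Hence
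$$\Lambda^2\xi=\Lambda D_x\xi-\pi_x(b)\Lambda\xi-\pi_x(\delta b)\xi$$
is bounded independently of $x$. Thus the matrix functions $a_m$ with columns $\xi_j(x)(m)$ satisfy $\|a_m\|=O(m^{-2})$, and $v=\sum u^ma_m$ converges in norm. We have $\pi_x(v)(\delta_n\otimes e_j)=S^n\xi_j(\alpha^nx)$. It follows that $v^*v=p_f$ and $vv^*=p$. ∎

The next lemma is the back and forth argument of [Kr1] and [LM1, Theorem 2.6].

**Lemma 2.7.** *Let $(X,\alpha)$ and $(Y,\beta)$ be systems and let $\theta:S(\beta)\to S(\alpha)$ be an isomorphism with $\theta[1]=[1]$. Then there is a homeomorphism $F:X\to Y$ with $\theta[f]=[f\circ F]$ for all $f$.*

*Proof.* If $[1_U]=s_1+\dots+s_m$, a local bijection of particles splits $U$ into clopen sets of classes $s_1,\dots,s_m$. Only the empty set has class $0$. So if partitions $\{U_i\}$ of $X$ and $\{U_i'\}$ of $Y$ satisfy $[1_{U_i}]=\theta[1_{U_i'}]$, any refinement of one is matched by a refinement of the other. Refining alternately gives an isomorphism of the Boolean algebras of clopen sets, and hence $F$. ∎

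## 3. Approximate conjugacy

**Definition 3.1.** Systems $(X,\alpha)$ and $(Y,\beta)$ are *approximately $K$-conjugate* if there are homeomorphisms $\sigma_n:X\to Y$ and $\tau_n:Y\to X$ with
$$\sigma_n\alpha\sigma_n^{-1}\to\beta,\qquad\tau_n\beta\tau_n^{-1}\to\alpha,$$
and with the following property. For $f\in C(Y,\mathbb Z_+)$ and $g\in C(X,\mathbb Z_+)$ there is $N$ such that, for $m\ge n\ge N$,
$$f\circ\sigma_n\sim_\alpha f\circ\sigma_m,\quad g\circ\tau_n\sim_\beta g\circ\tau_m,\quad f\circ\sigma_n\circ\tau_m\sim_\beta f,\quad g\circ\tau_n\circ\sigma_m\sim_\alpha g.$$

This is [LM1, Definition 5.3], with classes of projections taken in $V$ instead of $K_0$. For minimal systems $V(A_\alpha)=K_0(A_\alpha)_+$, so the two definitions agree.

In the rest of this section $\alpha$ is indecomposable. Suppose that $\beta$ is a homeomorphism of the same space and that $\sim_\alpha$ and $\sim_\beta$ coincide. A clopen set $U'$ lies in $O(U)$ exactly when $[1_{U'}]\le n[1_U]$ for some $n$. Hence $O(U)$ is the same for $\alpha$ and $\beta$. In particular they have the same closed invariant sets, and $\beta$ is indecomposable.

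Two homeomorphisms *agree on* a partition $\mathcal P$ if they have the same image on each atom.

**Lemma 3.2.** *Suppose that $\sim_\alpha$ and $\sim_\beta$ coincide. After possibly replacing $\beta$ by $\beta^{-1}$, the following holds for every partition $\mathcal P$: some element of $[[\alpha]]$ of index $1$ agrees with $\beta$ on $\mathcal P$, and some element of $[[\beta]]$ of index $1$ agrees with $\alpha$ on $\mathcal P$. If there is only one minimal set, no replacement is needed.*

*Proof.* Let $G$ be the group of homeomorphisms $\phi$ with $\phi U\sim U$ for all clopen $U$. It contains the images of both full groups. Assembling local bijections, we see that any $\phi\in G$ agrees on any given partition with an element of $[[\alpha]]$, and also with an element of $[[\beta]]$.

If there is only one minimal set, some atom of $\mathcal P$ is full. Composing with a power of its first return map gives any index we wish.

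Otherwise, all sufficiently fine partitions have no full atom. An element of $[[\alpha]]$ preserving each atom of such a partition has index $0$. So we may define $I_\alpha(\phi)=\operatorname{ind}\gamma$, where $\gamma\in[[\alpha]]$ agrees with $\phi$ on such a partition $\mathcal P$. Common refinements show that this does not depend on $\mathcal P$. Since $\phi\mathcal P$ has no full atom either, $I_\alpha:G\to\mathbb Z$ is a homomorphism. Define $I_\beta$ in the same way.

Let $\tau\in[[\beta]]$ agree with $\alpha$ on such a $\mathcal P$, and let $m=I_\beta(\alpha)$ be its index. By Lemma 2.3, $\beta^{-m}\tau$ is a product of elements of finite order, so $I_\alpha$ vanishes on it. Thus $mI_\alpha(\beta)=I_\alpha(\tau)=1$, and $I_\alpha(\beta)=I_\beta(\alpha)=\pm1$. Replacing $\beta$ by $\beta^{-1}$ changes both signs. ∎

The next lemma takes the place of [LM1, Lemmas 4.6 and 4.7], where cycles are merged inside finite towers. Consider a finite directed graph with edge set $E$, source map $s$ and range map $r$. Define $\partial$ on $\mathbb Z^E$ by $\partial\delta_e=\delta_{r(e)}-\delta_{s(e)}$.

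**Lemma 3.3.** *Let $\ell:X\to E$ be continuous. Suppose that*

1. *$r(\ell(x))=s(\ell(\gamma x))$ for all $x$, for some $\gamma\in[[\alpha]]$ of index $1$;*
2. *for each $x$, the edges $\ell(\alpha^nx)$, $n\in\mathbb Z$, form a graph $\Gamma_x$ which is connected when directions are ignored.*

*Then there is a continuous $\ell':X\to E$ such that $r(\ell'(x))=s(\ell'(\alpha x))$ for all $x$, and $\ell'^{-1}(e)\sim\ell^{-1}(e)$ for all $e$.*

*Proof.* Put $U_e=\ell^{-1}(e)$. On the line of $x$ write $\ell_n=\ell(\alpha^nx)$ and $H_m=(-\infty,m)$. A *cut* is a set $H\subset\mathbb Z$ which differs from $H_0$ by a finite set. Put
$$\mu_x(H)=\sum_n\bigl(1_H(n)-1_H(\gamma(n))\bigr)\delta_{r(\ell_n)}.$$
By (1), adjoining $n$ to $H$ adds $\partial\delta_{\ell_n}$ to $\mu_x(H)$. The vector $\mu_x(H)$ is supported on the vertices of $\Gamma_x$, and its coordinates sum to $\operatorname{ind}\gamma=1$. Also $\mu_x(H_m)=\mu_{\alpha^mx}(H_0)$, and $\mu_x(H)$ is locally constant in $x$ for fixed $H$.

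*Step 1. For each $x$ there are a cut $H$ and a vertex $v$ with $\mu_x(H)=\delta_v$.*

Choose $H$ minimizing $\|\mu_x(H)\|_1$, and suppose that some coordinate is negative. Allow moves forward along $\ell_n$ for $n\notin H$, and backward along $\ell_n$ for $n\in H$. Let $W$ be the set of vertices reachable by such moves from vertices with positive coordinate. No vertex of $W$ has negative coordinate. Otherwise, changing the membership in $H$ of the positions used by a shortest path to it would lower the norm by $2$.

For a cut $H'$, let $\nu(H')$ be the sum of the coordinates of $\mu_x(H')$ outside $W$. Then $\nu(H)<0$. As $W$ is closed under moves, changing the membership of $n$ in $H$ lowers $\nu$ by $1$ if $\ell_n$ has exactly one end in $W$, and leaves $\nu$ unchanged otherwise. These effects add up, so $\nu(H_m)<0$ for every $m$. Since $\nu(H_m)$ is bounded, only finitely many $\ell_n$ with $n\ge0$ have exactly one end in $W$.

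Let $y$ be a limit point of $\alpha^mx$ as $m\to+\infty$. No edge of $\Gamma_y$ has exactly one end in $W$. But $\mu_y(H_0)$ has negative sum outside $W$, and therefore positive sum on $W$. So $\Gamma_y$ has vertices both inside and outside $W$. This contradicts (2).

*Step 2. A walk on each line, with closed walks left over.*

By compactness we may choose the cut $H(x)$ and the vertex $v(x)$ of Step 1 to be locally constant, with $H(x)\mathbin\triangle H_0\subset[-R,R)$ for some $R\ge1$. Put
$$h(x)=\sum_n\bigl(1_{H(x)}(n)-1_{H_0}(n)\bigr)\delta_{\ell_n}\in\mathbb Z^E,$$
so that $\mu_x(H_0)+\partial h(x)=\delta_{v(x)}$. Apply Lemma 2.2, with parameter $2R$, to the values of $h$. On a line write $h(a)$ for $h(\alpha^ax)$, and similarly for other functions. For a gap $[a,b)$ put
$$D(a)=\sum_{a\le n<b}\delta_{\ell_n}+h(b)-h(a).$$
Then $\partial D(a)=\delta_{v(b)}-\delta_{v(a)}$.

Moreover $D(a)\ge0$. For a short gap this holds because $h(a)=h(b)$. For a long gap we have $a+H(a)\subset b+H(b)$, and $D(a)$ counts the labels on the difference. Hence $D(a)$ is the edge count of a directed walk from $v(a)$ to $v(b)$, possibly of length $0$, together with finitely many closed walks. Choose such a decomposition depending only on $(D(a),v(a),v(b))$. Store it at $a$, and call its first member the *main walk* at $a$.

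Extend $D$ by zero off the markers. Its $e$-coordinate differs from $1_{U_e}$ by the coboundary of a function vanishing off $O(U_e)$. Indeed, the first term of $D$ only moves particles to the left ends of their gaps. The remaining terms are the coboundary of the function whose value at $n$ is $h$ at the first marker $\ge n$. By Lemma 2.5, the $e$-coordinate of $D$ is equivalent to $1_{U_e}$.

*Step 3. Absorbing the closed walks.*

At stage $m=0,1,2,\dots$, consider each remaining closed walk, stored at $a$ say, which shares a vertex with the current main walk at some $a'$ with $|a'-a|\le m$. Remove it and insert it into the main walk at the leftmost such $a'$, using a fixed rule for the place and order of insertions. Each stage is local. It preserves the endpoints of the main walks, and the class in $S(\alpha)$ of the function counting the stored copies of each edge.

Suppose that a closed walk on the line of $x$ is never inserted. Let $W_1$ be the set of vertices which eventually lie on a main walk of this line. Let $W_2$ be the set of vertices of its closed walks which are never inserted. These are disjoint nonempty sets of vertices of $\Gamma_x$. By Step 2 every edge of $\Gamma_x$ is stored somewhere on the line, so it has both ends in $W_1$ or both in $W_2$. This contradicts (2).

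Thus the clopen sets of points which still store a closed walk decrease to the empty set. By compactness, only main walks remain after finitely many stages.

*Step 4. Writing the walk on the line.*

Let $\lambda$ be the length of the main walk at a marker, and $0$ elsewhere. Then $\lambda\sim\sum_e1_{U_e}=1$, so $\lambda-1=t\circ\alpha-t$ for some $t\in C(X,\mathbb Z)$. For each gap $[a,b)$ we get $(b+t(b))-(a+t(a))=\lambda(a)$. Since $t$ is bounded, the intervals $[a+t(a),b+t(b))$ tile the line. Write the main walk stored at $a$ on the corresponding interval. This local construction defines $\ell'$. ∎

**Proposition 3.4.** *Suppose that $\sim_\alpha$ and $\sim_\beta$ coincide, and make the replacement of Lemma 3.2 if necessary. Then there are $\sigma_n\in[[\alpha]]$ and $\tau_n\in[[\beta]]$ with $\sigma_n\alpha\sigma_n^{-1}\to\beta$ and $\tau_n\beta\tau_n^{-1}\to\alpha$.*

*Proof.* Let $\mathcal P$ be a partition. Take its atoms as vertices, with an edge $e$ from $U$ to $U'$ whenever $U_e=U\cap\beta^{-1}U'$ is nonempty. Let $\ell=e$ on $U_e$. An element of index $1$ agreeing with $\beta$ on $\beta^{-1}\mathcal P$ gives condition (1) of Lemma 3.3. The $\alpha$-orbit and the $\beta$-orbit of $x$ meet the same clopen sets, and the $\beta$-orbit traces a walk. This gives condition (2).

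Let $\ell'$ be given by the lemma, and choose $\sigma\in[[\alpha]]$ with $\sigma(\ell'^{-1}(e))=U_e$ for all $e$. Then $\sigma\alpha\sigma^{-1}$ maps $\bigcup_{r(e)=U}U_e=\beta^{-1}U$ onto $\bigcup_{s(e)=U}U_e=U$. So it agrees with $\beta$ on the arbitrary partition $\beta^{-1}\mathcal P$. The $\tau_n$ are obtained symmetrically. ∎

## 4. Approximate unitary equivalence

Throughout this section $\alpha$ is indecomposable. We first show that two labellings with the same classes of long words differ by a rearrangement of long intervals. For a continuous map $\ell$ from $X$ to a finite set $\Sigma$, put $\hat\ell(x)=(\ell(\alpha^nx))_n\in\Sigma^{\mathbb Z}$.

**Lemma 4.1.** *Given $\Sigma$ and $L\ge2$, there is a finite family $\mathcal T$ of clopen subsets of $\Sigma^{\mathbb Z}$ with the following property. If $\ell_1,\ell_2:X\to\Sigma$ are continuous and $\hat\ell_1^{-1}T\sim\hat\ell_2^{-1}T$ for all $T\in\mathcal T$, then there are $g\in[[\alpha]]$ and a clopen set $C$ such that*

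(a) *$C,\alpha C,\dots,\alpha^{L-1}C$ are disjoint;*

(b) *$\ell_2(\alpha^jgx)=\ell_1(\alpha^jx)$ for all $x$ and $0\le j\le L$;*

(c) *$c_g(\alpha x)=c_g(x)$ whenever $\alpha x\notin C$.*

*Proof.* Apply Lemma 2.2 with $R=L$ to $y\in\Sigma^{\mathbb Z}$. Call a run *large* if it has at least $10L$ gaps, and call the gaps of large runs *cells*. A *block* is a long gap, together with the run immediately following it if there is one and it is not large. Blocks and cells partition $\mathbb Z$. Blocks have length between $L$ and $2L+10L^2$.

The *name* of a block or cell $[a,b)$ consists of its kind and the word $y[a,b+L)$. All cells of one run have the same name. For each of the finitely many names $t$, let $T_t$ be the clopen set of $y$ in which a block or cell named $t$ starts at $0$. Let $\mathcal T=\{T_t\}$.

By Lemma 2.5 there is, for each $t$, a local order preserving bijection from the $\ell_1$-intervals named $t$ to the $\ell_2$-intervals named $t$. Translating each interval onto its partner gives an element of $[[\alpha]]$ satisfying (b). This remains true for any other local bijections which preserve names. We modify the bijections on cells, so that cells are moved in long groups.

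Fix a cell name $t$ and a line. Number the $\ell_1$-cells named $t$ consecutively, and give each $\ell_2$-cell the number of its partner. Call $j$ an *$i$-break* if at least one of the numbers $j-1,j$ occurs and they do not number two cells of the same $\ell_i$-run. Distinct $i$-breaks are at least $10L$ apart. An end of the numbering is a break of both kinds.

A *close pair* consists of a $1$-break $j$ and a $2$-break $j+d$ with $0<|d|\le L$. No other break of either kind is then at distance less than $9L$ from $j$. For each close pair, change the bijection on $[j-2L,\,j+d+2L)$ to the two translations
$$[j-2L,\,j)\to[j+d,\,j+d+2L),\qquad [j,\,j+d+2L)\to[j-2L,\,j+d).$$
Divide the numbers of the $\ell_1$-cells at $j-2L$, $j$ and $j+d+2L$ for each close pair, and at every break which is not in a close pair. Each resulting interval, finite or infinite, has at least $L$ members. It has no $1$-break in its interior, and its image is an interval with no $2$-break in its interior. So its cells form an interval of the line which is moved by a single translation.

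This modification is local. Indeed, the original bijection has bounded displacement, so consecutively numbered cells are at uniformly bounded distance unless a break of both kinds separates them. No such break lies in the range affected by a close pair.

Let $g$ be the resulting element. Let $C$ be the set of initial points of the $\ell_1$-blocks and of the groups of cells just formed. Then (a), (b) and (c) hold. ∎

Call a partition *admissible* if $\alpha$ has only one minimal set or no atom is full. All sufficiently fine partitions are admissible. The last step of the next proof is a form of Berg's technique, used for Cantor minimal systems by Putnam [P].

**Proposition 4.2.** *Let $\mathcal P$ be admissible, $\varepsilon>0$ and $\beta\in\operatorname{Homeo}(X)$. There is an open neighborhood $\mathcal N$ of $\beta$ with the following property. If $\sigma_1,\sigma_2\in[[\alpha]]$ and both $\gamma_i=\sigma_i\alpha\sigma_i^{-1}$ lie in $\mathcal N$, then some unitary $w\in A_\alpha$ commutes with $1_U$ for all $U\in\mathcal P$ and satisfies*
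$$\|wu_{\gamma_1}w^*-u_{\gamma_2}\|<\varepsilon.$$

*Proof.* Choose $L\ge2$ with $2\pi/(L-1)<\varepsilon$, and take $\mathcal T$ from Lemma 4.1 with $\Sigma=\mathcal P$. Choose $\mathcal N$ so that, for each $T\in\mathcal T$, the set of points whose $\mathcal P$-itinerary under $\gamma$ lies in $T$ is the same for all $\gamma\in\mathcal N$. Let $\ell_i(x)$ be the atom containing $\sigma_ix$. Then $\sigma_1(\hat\ell_1^{-1}T)=\sigma_2(\hat\ell_2^{-1}T)$, so the lemma gives $g$ and $C$.

Put $k=g^{-1}\alpha g\alpha^{-1}$. It has index $0$, and by (c) it is supported in $C$. For $v\in\Sigma^L$ let $C_v$ be the set of $x\in C$ with $\hat\ell_1(x)[0,L)=v$. By (b), for $0\le j<L$,
$$\ell_1(\alpha^jk\alpha x)=\ell_2(\alpha^{j+1}gx)=\ell_1(\alpha^{j+1}x).$$
So $k$ preserves each $C_v$. Let $n_v$ be the index of its restriction to $C_v$. Then $\sum_vn_v=0$. We first arrange that every $n_v$ is zero.

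Suppose that some $n_v\ne0$. Then $C_v$ is full, and so is the atom of $\mathcal P$ containing $\sigma_1C_v$. By admissibility there is just one minimal set $M$. Partition the full set $C$ into sets $C_e$ according to the return time $n$ and the word $e=\hat\ell_1(x)[0,n+L)$. Regard $e$ as an edge from its first $L$ letters $s(e)$ to its last $L$ letters $r(e)$. Following an orbit in $M$ shows that the edges with $C_e\cap M\neq\emptyset$ form a connected graph. Its vertices include every $v$ with $n_v\ne0$.

For such an edge, $C_e$ is full. Let $a_0$ be its first return map, let $a_j=\alpha^ja_0\alpha^{-j}$, and let $\rho=a_0a_1\cdots a_{n-1}$. Then $g\rho$ still satisfies (b) and (c). Since $a_1,\dots,a_{n-1}$ are supported off $C$, replacing $g$ by $g\rho$ replaces $k$ by
$$\rho^{-1}k\,\alpha\rho\alpha^{-1}=a_0^{-1}ka_n.$$
This adds $\delta_{r(e)}-\delta_{s(e)}$ to the vector $(n_v)$, and using $\rho^{-1}$ subtracts it. By connectedness, finitely many such changes make all $n_v$ zero.

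By Lemma 2.3 there are now unitaries $z_0=1_Cu_k,\ z_1,\dots,\ z_{L-1}=1_C$ in $\bigoplus_v1_{C_v}A_\alpha1_{C_v}$ with $\|z_j-z_{j-1}\|<\varepsilon$. By (a),
$$z=1+\sum_{j=0}^{L-2}u^j(z_j-1_C)u^{-j}$$
is a unitary. It commutes with the indicator functions of the level sets of $\ell_1$, because $\ell_1$ is constant on $\alpha^jC_v$ for $0\le j<L$. Moreover
$$z-u_kuzu^*=\sum_{j=1}^{L-1}u^j(z_j-z_{j-1})u^{-j},$$
and the summands are orthogonal. Hence $\|zuz^*-u_ku\|<\varepsilon$. We have $u_ku=u_g^*uu_g$, and $g\sigma_1^{-1}U=\sigma_2^{-1}U$ for $U\in\mathcal P$. So $w=u_{\sigma_2}u_gzu_{\sigma_1}^*$ has the required properties. ∎

We shall use Elliott's intertwining argument in the following form [R, Corollary 2.3.4]. Let $\varphi:B\to A$ and $\psi:A\to B$ be unital homomorphisms of separable $C^*$-algebras such that both composites are approximately inner. Then $\varphi$ is approximately unitarily equivalent to an isomorphism.

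**Proposition 4.3.** *Let $\alpha$ and $\beta$ be indecomposable homeomorphisms of $X$. Suppose that $\sigma_n\alpha\sigma_n^{-1}\to\beta$ and $\tau_n\beta\tau_n^{-1}\to\alpha$, where $\sigma_n\in[[\alpha]]$ and $\tau_n\in[[\beta]]$. Then, after passing to a subsequence, there are an isomorphism $\Phi:A_\beta\to A_\alpha$ and unitaries $z_n\in A_\alpha$ such that*
$$\|z_n\Phi(f)z_n^*-f\circ\sigma_n\|\to0\quad(f\in C(X)),\qquad z_n\Phi(u_\beta)z_n^*\to u_\alpha.$$

*Proof.* Put $\gamma_n=\sigma_n\alpha\sigma_n^{-1}$. Let $\mathcal P_n$ be increasingly fine admissible partitions which generate the topology. By Proposition 4.2, after passing to a subsequence, there are unitaries $w_n$ commuting with the atoms of $\mathcal P_n$ such that $\|w_nu_{\gamma_{n+1}}w_n^*-u_{\gamma_n}\|<2^{-n}$. With $W_n=w_1\cdots w_{n-1}$, the limits
$$\varphi(f)=\lim_nW_nfW_n^*,\qquad\varphi(u_\beta)=\lim_nW_nu_{\gamma_n}W_n^*$$
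exist. For $f=1_U$ the first sequence is eventually constant. As $\gamma_nU=\beta U$ for large $n$, the limits form a covariant pair. They define a unital homomorphism $\varphi:A_\beta\to A_\alpha$. In the same way the $\tau_m$ give $\psi:A_\alpha\to A_\beta$, with unitaries $Z_m\in A_\beta$ in place of $W_n$.

We show that $\varphi\psi$ is approximately inner. Fix an admissible $\mathcal P$ and $\varepsilon>0$. Let $\mathcal N$ be the neighborhood of $\alpha$ itself given by Proposition 4.2. For large $m$, the elements $\tau=\tau_m$ and $Z=Z_m$ satisfy $\tau\beta\tau^{-1}\in\mathcal N$ and
$$\psi(1_U)=Z1_UZ^*\quad(U\in\mathcal P),\qquad\|\psi(u_\alpha)-Zu_\tau u_\beta u_\tau^*Z^*\|<\varepsilon.$$

Write $u_\tau=\sum_ju_\beta^j1_{X_j}$, where $\{X_j\}$ and $\{\beta^jX_j\}$ are partitions. For large $n$ we have $\gamma_n^jX_j=\beta^jX_j$ for all $j$. So there is $\rho_n\in[[\alpha]]$ which equals $\gamma_n^j$ on $X_j$. Then $\rho_n\to\tau$ in $\operatorname{Homeo}(X)$, and $W_nu_{\rho_n}W_n^*\to\varphi(u_\tau)$. Hence, for large $n$, the element $\eta=\rho_n\gamma_n\rho_n^{-1}$ lies in $\mathcal N$, and
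$$\varphi(1_U)=W_n1_UW_n^*\quad(U\in\mathcal P),\qquad\|\varphi(u_\tau u_\beta u_\tau^*)-W_nu_\eta W_n^*\|<\varepsilon.$$

Now $\eta$ is conjugate to $\alpha$ in $[[\alpha]]$. Proposition 4.2 gives $w$ commuting with the atoms of $\mathcal P$ such that $\|wu_\alpha w^*-u_\eta\|<\varepsilon$. Conjugation by $\varphi(Z)W_nw$ agrees with $\varphi\psi$ on these atoms, and to within $3\varepsilon$ on $u_\alpha$. Thus $\varphi\psi$ is approximately inner. By symmetry, so is $\psi\varphi$.

The intertwining argument gives an isomorphism $\Phi$ and unitaries $y_n$ with $y_n\Phi(a)y_n^*\to\varphi(a)$ for all $a$. Take $z_n=u_{\sigma_n}^*W_n^*y_n$. ∎

## 5. Approximate $K$-conjugacy of indecomposable systems

**Theorem 5.1.** *Let $(X,\alpha)$ and $(Y,\beta)$ be homeomorphisms of compact metrizable totally disconnected spaces, each without nontrivial invariant clopen sets. The following are equivalent.*

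1. *$\alpha$ is approximately $K$-conjugate to $\beta$ or to $\beta^{-1}$.*
2. *$C(X)\rtimes_\alpha\mathbb Z\cong C(Y)\rtimes_\beta\mathbb Z$.*
3. *$(V(A_\alpha),[1])\cong(V(A_\beta),[1])$, or equivalently $(S(\alpha),[1])\cong(S(\beta),[1])$.*
4. *There are a homeomorphism $F:X\to Y$ and a sign such that, with $\beta'=F^{-1}\beta^{\pm1}F$, there exist $\sigma_n\in[[\alpha]]$ and $\tau_n\in[[\beta']]$ satisfying*
$$\sigma_n\alpha\sigma_n^{-1}\to\beta',\qquad\tau_n\beta'\tau_n^{-1}\to\alpha.$$
5. *There are an isomorphism $\Phi:A_\beta\to A_\alpha$, homeomorphisms $F_n:X\to Y$, unitaries $z_n\in A_\alpha$ and a sign such that*
$$\|z_n\Phi(f)z_n^*-f\circ F_n\|\to0\quad(f\in C(Y)),\qquad z_n\Phi(u_\beta^{\pm1})z_n^*\to u_\alpha.$$

*Moreover, every unit preserving isomorphism $V(A_\beta)\to V(A_\alpha)$ is induced by some $\Phi$ as in (5). If $\alpha$ has only one minimal set, then $\beta^{-1}$ is not needed in (1), and the signs can be taken positive.*

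*Proof.* The two forms of (3) are equivalent by Theorem 2.6. The implications (5) ⇒ (2) ⇒ (3) are immediate.

(3) ⇒ (4): Let $\theta:S(\beta)\to S(\alpha)$ be a unit preserving isomorphism, and let $F$ be given by Lemma 2.7. Then $\alpha$ and $F^{-1}\beta F$ define the same relation $\sim$. Apply Proposition 3.4.

(4) ⇒ (5): Identify $A_\beta$ with $A_{\beta'}$ by $f\mapsto f\circ F$ and $u_\beta^{\pm1}\mapsto u_{\beta'}$. Apply Proposition 4.3 and put $F_n=F\sigma_n$.

(4) ⇒ (1): Since $\beta'$ is a limit of elements of $[[\alpha]]$, we have $f\circ\beta'\sim_\alpha f$ for all $f\in C(X,\mathbb Z_+)$. Together with the symmetric statement, this shows that $\sim_\alpha$ and $\sim_{\beta'}$ coincide. So $F\sigma_n$ and $\tau_nF^{-1}$ satisfy Definition 3.1.

(1) ⇒ (3): As $S(\beta)=S(\beta^{-1})$, we may assume that $\sigma_n$ and $\tau_n$ are as in Definition 3.1. Let $\theta[f]$ be the eventual value of $[f\circ\sigma_n]$. It is well defined on $S(\beta)$, because $f\circ\beta\circ\sigma_n=f\circ\sigma_n\circ\alpha$ for large $n$. It is additive and preserves the unit. The $\tau_n$ define a map in the other direction, and the last two conditions of Definition 3.1 say that the two maps are mutually inverse.

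Finally, if we start from $\theta$ and pass through (4) to (5), then $[\Phi(1_U)]=[1_U\circ F\circ\sigma_n]=\theta[1_U]$ for clopen $U\subset Y$ and large $n$. These classes generate $V(A_\beta)$, so $\Phi$ induces $\theta$. The assertion about signs follows from Lemma 3.2. ∎

For Cantor minimal systems, conditions (1)–(4) become conditions (1)–(4) of [LM1, Theorem 5.4].

**Corollary 5.2.** *For indecomposable systems, $A_\alpha$ and $A_\beta$ are stably isomorphic if and only if $S(\alpha)\cong S(\beta)$.*

*Proof.* Necessity follows from Theorem 2.6. Conversely, let an isomorphism send $[1]\in S(\beta)$ to $[f]$. Then $[f]$ is an order unit, so $\operatorname{supp}f$ is full. Let $\alpha_f$ be the tower of height $f$ over the first return map to $\operatorname{supp}f$. It is indecomposable, and its crossed product is the full corner $p_fM_d(A_\alpha)p_f$, where $d=\max f$. By Theorem 5.1 this corner is isomorphic to $A_\beta$. ∎

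In the following examples $K$ is the Cantor set. A *band* from one periodic orbit to another is a copy of $\mathbb Z\times K$ on which the map is translation, and whose slices $\{n\}\times K$ are uniformly asymptotic to the first orbit as $n\to-\infty$ and to the second as $n\to+\infty$.

**Remark 5.3.** Ordered $K$-theory does not suffice in (3). Take three fixed points $p,q,r$. Let $\alpha$ have bands from $p$ to $q$ and from $q$ to $r$. Let $\beta$ have bands from $p$ to $q$ and from $r$ to $q$. Both are indecomposable Cantor systems. In both cases $K_1=\mathbb Z$ and
$$K_0=\mathbb Z^3\oplus(C(K,\mathbb Z)/\mathbb Z)^2,\qquad (K_0)_+=\mathbb Z_+^3\oplus(C(K,\mathbb Z)/\mathbb Z)^2,\qquad[1]=(1,1,1,0,0).$$
Here the first three coordinates are the values at the fixed points. The others are the sums along the bands after a step function with these values has been subtracted.

There are two disjoint nonempty clopen sets $U$ with $\beta^{-1}U\subset U$, one around $p$ and one around $r$. On the other hand, every nonempty clopen $U$ with $\alpha^{-1}U\subset U$ contains $p$, and every one with $\alpha U\subset U$ contains $r$. So neither $\beta$ nor $\beta^{-1}$ is a limit of conjugates of $\alpha$. By Theorem 5.1, $A_\alpha\not\cong A_\beta$.

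**Remark 5.4.** Without indecomposability, (3) does not imply (2). For $n\ge1$ let $(X_n,\alpha_n)$ consist of a fixed point, an orbit of period $n+1$, and a band from the former to the latter. Let $X$ be the one-point compactification of $\bigsqcup_nX_n$. Let $\alpha=\alpha_n$ and $\beta=\alpha_n^{(-1)^n}$ on $X_n$. A function in $C(X,\mathbb Z_+)$ is constant outside finitely many $X_n$, so $S(\alpha)=S(\beta)$.

Every automorphism of $A_{\alpha_n}$ acts trivially on $K_1=\mathbb Z[u]$. Indeed, it preserves the common kernel $J\cong C(K)\otimes\mathcal K$ of the finite dimensional representations, and the first summand of $A_{\alpha_n}/J\cong C(\mathbb T)\oplus M_{n+1}(C(\mathbb T))$. The index map sends a generator of $K_1$ of this summand to $1\in C(K,\mathbb Z)=K_0(J)$, and an order automorphism cannot send $1$ to $-1$.

The minimal central projections of $A_\alpha$ and of $A_\beta$ are the $1_{X_n}$. The corresponding summands are distinguished by the dimensions of their irreducible representations. An isomorphism $A_\beta\to A_\alpha$ would therefore restrict to an automorphism of each $A_{\alpha_n}$. It would send $[u_\beta]$ to an element of $K_1(A_\alpha)=C(X,\mathbb Z)^\alpha$ equal to $(-1)^n$ on $X_n$. No such function is continuous at infinity.
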